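# Sharp continuity of the orthogeodesic foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calderon and Farre proved that their extension of Mirzakhani's conjugacy between the earthquake and horocycle flows, and its inverse, are continuous along sequences whose laminations converge in the Hausdorff topology. Their estimates are Hölder of every exponent less than 1. We show that Hausdorff convergence is also necessary, and that the exact exponent is 2. Chain-recurrent laminations at small Hausdorff distance $\zeta$ have orthogeodesic foliations at distance between $\zeta^2/\log(1/\zeta)$ and $\zeta^2\log(1/\zeta)$, up to constants, and the upper bound is attained. We also show that the foliation is a locally bi-Lipschitz function of the metric, uniformly in the lamination.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least 2, and let $\Gamma=\pi_1S$. Let $\mathcal T$ be Teichmüller space, with the Teichmüller metric $d_{\mathcal T}$. We identify the spaces $\mathcal{MF}$ and $\mathcal{ML}$ of measured foliations and measured laminations. All surfaces and differentials are marked.

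Let $X\in\mathcal T$ and let $\Lambda$ be a nonempty geodesic lamination. The *orthogeodesic foliation* $\mathcal O_\Lambda(X)\in\mathcal{MF}$ is made of the fibres of nearest-point projection to $\Lambda$. Its transverse measure is length along $\Lambda$ [CDR, CF1]. For a nonzero $\lambda\in\mathcal{ML}$ with support $|\lambda|$, let $\mathcal O(X,\lambda)$ be the quadratic differential with vertical foliation $\mathcal O_{|\lambda|}(X)$ and horizontal foliation $\lambda$. The map $\mathcal O$ is a bijection extending Mirzakhani's conjugacy [M, CF1].

A lamination is *chain recurrent* if it is a Hausdorff limit of simple geodesic multicurves. Supports of measured laminations are chain recurrent. We write $d_X^H$ for Hausdorff distance on $X$.

### Previous results

The best results I know are due to Calderon and Farre.

- For measured $\lambda$, the map $\mathcal O_{|\lambda|}$ is a homeomorphism of $\mathcal T$ onto an open subset of $\mathcal{MF}$ [CF1, Theorem D]. They expect a similar statement for unmeasured laminations.
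- Suppose that $\lambda_n\to\lambda$ in measure and $|\lambda_n|\to|\lambda|$ in the Hausdorff topology. Then $X_n\to X$ if and only if $\mathcal O(X_n,\lambda_n)\to\mathcal O(X,\lambda)$. This is the main theorem of [CF2].
- In piecewise linear coordinates, moving a chain-recurrent $\Lambda$ by Hausdorff distance $\zeta$ moves $\mathcal O_\Lambda(X)$ by $O(\zeta^a)$. This holds for each $a<1$ and for $\zeta$ below a threshold depending on $(X,\Lambda)$ [CF2, Theorem 12.7]. Their estimates for the inverse also have exponent $a<1$ [CF2, Theorems 13.1 and 14.3].

It is known that $\mathcal O$ is not continuous; indeed, the two flows are not conjugate by any orbifold homeomorphism [AHW]. A different invariant, the associated face of the unit sphere of Thurston's norm, is known to detect Hausdorff convergence of chain-recurrent laminations [OP, Proposition 2.10].

### New results

Fix $X_0\in\mathcal T$, and set
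$$D(F,F')=\sup_{\gamma\in\Gamma\setminus\{1\}}\frac{|i(F,\gamma)-i(F',\gamma)|}{\ell_{X_0}(\gamma)},\qquad L(\zeta)=\log(e+1/\zeta).$$
The metric $D$ is locally bi-Lipschitz to the Euclidean metric in train track coordinates (Lemma 4).

**Theorem 1.** For each compact $K\subset\mathcal T$ there is a constant $C$ such that the following hold for all $X\in K$.

(i) For distinct chain-recurrent laminations $\Lambda,\Lambda'$, with $\zeta=d_X^H(\Lambda,\Lambda')$,
$$C^{-1}\frac{\zeta^2}{L(\zeta)}\le D\big(\mathcal O_\Lambda(X),\mathcal O_{\Lambda'}(X)\big)\le C\zeta^2L(\zeta).$$
The upper bound holds for arbitrary geodesic laminations.

(ii) For every chain-recurrent $\Lambda$ and every $X'\in K$,
$$C^{-1}\min\{1,d_{\mathcal T}(X,X')\}\le D\big(\mathcal O_\Lambda(X),\mathcal O_\Lambda(X')\big)\le C\,d_{\mathcal T}(X,X').$$
The lower bound holds for all $X'\in\mathcal T$.

(iii) On every $X$, the upper bound in (i) is attained, up to a constant factor, by a sequence of chain-recurrent pairs with $\zeta\to0$.

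**Theorem 2.** Let $\lambda_n\to\lambda$ in $\mathcal{ML}\setminus\{0\}$ and let $X_n,X\in\mathcal T$. Any two of the following imply the third.

(a) $X_n\to X$.

(b) $\mathcal O(X_n,\lambda_n)\to\mathcal O(X,\lambda)$.

(c) $|\lambda_n|\to|\lambda|$ in the Hausdorff topology.

The main theorem of [CF2] consists of the two implications that assume (c). The third shows that this hypothesis is necessary along every sequence.

**Corollary 3.**

1. The map $\mathcal O$ is continuous at $(X,\lambda)$ if and only if $|\lambda|$ is maximal. The same holds for $\mathcal O^{-1}$ at $\mathcal O(X,\lambda)$.
2. For every chain-recurrent $\Lambda$, measured or not, $\mathcal O_\Lambda:\mathcal T\to\mathcal{MF}$ is a locally bi-Lipschitz homeomorphism onto an open set.
3. In the setting of Theorem 1(i), suppose that $\mathcal O_\Lambda(X)=\mathcal O_{\Lambda'}(X')$ and that $\zeta$ is small in terms of $K$. Then $d_{\mathcal T}(X,X')$ lies between constant multiples of $\zeta^2/L(\zeta)$ and $\zeta^2L(\zeta)$.

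I do not know whether the logarithm in the lower bound of (i) is needed.

The proofs do not use the continuity theorems of [CF2], and they use [CF1, Theorem D] only for multicurves. Several steps have precedents. Lemma 5 is a form of the spike estimates of Thurston and Bonahon [T, B]. A quadratic estimate for centres of complementary regions appears in [CF2, §6]. The proof of Proposition 11(b) contains a uniform infinitesimal version of Luo's theorem that spine coordinates determine the metric [L].

## 2. Preliminaries

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants, and the word "bounded", may depend on $K$ and on a given radius $R$ or element $\gamma$. They never depend on the laminations. Let $R_0$ bound the diameters of the surfaces in $K$. Write $X=\mathbb H^2/\Gamma$, with holonomy depending continuously on $X$, and fix $o\in\mathbb H^2$.

### The metric $D$

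A *chart* is the open cone of positive weights on a maximal birecurrent train track. Charts cover $\mathcal{MF}\setminus\{0\}$. In each chart, the non-maximal laminations lie in countably many hyperplanes (see [PH] and [CF2, §15.1]).

**Lemma 4.** On a compact convex subset of a chart, $D$ is bi-Lipschitz to the Euclidean metric. There is a finite set $\Sigma\subset\Gamma$ such that $D(F,F')\asymp\max_{\gamma\in\Sigma}|i(F,\gamma)-i(F',\gamma)|$ on $\mathcal{MF}$.

*Proof.* The functions $i(\cdot,\gamma)/\ell_{X_0}(\gamma)$ are locally uniformly bounded. By a theorem of Mirzakhani they are convex in each chart [AH, Theorem B.1]. Hence they are locally uniformly Lipschitz.

Conversely, finitely many of them give a homogeneous piecewise linear embedding of $\mathcal{MF}$ in Euclidean space [FLP]. Such an embedding is bi-Lipschitz on compact polyhedra. This proves both statements locally away from $0$. Compactness and homogeneity finish the proof. ∎

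### The foliation and its tree

Let $\tilde\Lambda\subset\mathbb H^2$ be the lift of $\Lambda$. The word *leaf* will refer to geodesic laminations. A *radius* is a shortest segment from a point to $\tilde\Lambda$; its length is at most $R_0$. The *spine* is the set of points with at least two radii. A *gap* is the union of two radii from one point, its *centre*. The two leaves joined by a gap are *adjacent*.

Let $T$ be the $\mathbb R$-tree dual to $F=\mathcal O_\Lambda(X)$, and let $p:\mathbb H^2\to T$ be the projection. We use the following basic facts about the construction; see [BS], [CDR, §2], [CF1, §5] and [CF2, §§4, 7].

- The map $p$ is equivariant, 1-Lipschitz, isometric on each leaf and constant on each radius. Along a geodesic, its speed is almost everywhere that of orthogonal projection to a nearest leaf. The translation length $\|\gamma\|$ on $T$ equals $i(F,\gamma)$.
- The fibres of $p$ are the lifted, possibly singular, trajectories of $F$. A compact arc in a fibre is rectifiable, is transverse to $\tilde\Lambda$, and meets $\tilde\Lambda$ in a set of length zero. The set $\tilde\Lambda$ has area zero.
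- Modulo $\Gamma$, the spine is a graph with boundedly many edges and with vertices of valence at least 3. It is a deformation retract of $X\setminus\Lambda$. A vertex of valence $n$ is an $n$-pronged singularity of $F$.

For $a\in\Gamma$, let $A(a)$ be the subtree of points moved by exactly $\|a\|$. By [CM],
$$d(z,az)=\|a\|+2d(z,A(a)),\qquad 2d(A(a),A(b))=\max\{0,\|ab\|-\|a\|-\|b\|\}.\tag{1}$$

### Pairs of geodesics

For a co-oriented geodesic $g$, let $s_g$ be the hyperbolic sine of the signed distance to $g$. In the hyperboloid model, $s_g=\langle\cdot,n_g\rangle$, where $n_g$ is the unit normal. Thus $s_g''=s_g$ along every unit-speed geodesic.

Put $\|s\|_x=|s(x)|+|ds_x|$ and $\rho_x(g,h)=\min_\pm\|s_g\pm s_h\|_x$. Each $\rho_x$ is a metric on the set of geodesics, and $\rho_x\asymp\rho_y$ when $d(x,y)$ is bounded.

For disjoint $g,h$, co-orient each towards the other and set $W_{gh}=s_g+s_h$. Since $\langle n_g,n_h\rangle=-\cosh d(g,h)$, the vector $n_g+n_h$ is timelike or null. So $W_{gh}>0$ and $|dW_{gh}|\le W_{gh}$ everywhere. Consequently
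$$W_{gh}(x)\le e^{d(x,y)}W_{gh}(y),\qquad \rho_x(g,h)\le 2W_{gh}(x)\le2\sinh d(x,g)+2\sinh d(x,h).\tag{2}$$

Let $B$ be a ball with centre $y$ and radius $R$. Let $\mathcal A(B)$ be the set of pairs of leaves joined by a gap centred in $B$. The *width* of such a pair is $w=W_{gh}(y)$. By (2), any such gap has length comparable to $w$. In particular $w\lesssim1$.

**Lemma 5.** For all $\epsilon>0$, the widths of the pairs in $\mathcal A(B)$ satisfy
$$\#\{w>\epsilon\}\lesssim L(\epsilon),\qquad \sum_{w\le\epsilon}w\lesssim\epsilon,\qquad\sum\sqrt w\lesssim1 .$$

*Proof.* It suffices to bound the number of pairs with width in an interval $[\sigma,2\sigma]$. There are boundedly many orbits of adjacent pairs, so fix one pair $\{g,h\}$.

Suppose that $a\{g,h\}\in\mathcal A(B)$ has width in $[\sigma,2\sigma]$. Then $a^{-1}y$ is within $R+R_0$ of a point $g(t)$ with $W_{gh}(g(t))\asymp\sigma$. Now $W_{gh}(g(t))=c_+e^t+c_-e^{-t}$ with $c_\pm\ge0$. So these $t$ lie in two intervals of bounded length, and $a^{-1}y$ lies in one of two balls of bounded radius. Such balls contain boundedly many points of an orbit. ∎

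### Staircases

A *staircase* is a finite concatenation of *treads*, which are segments of leaves, and *risers*, which are arcs in fibres of $p$ with endpoints on $\tilde\Lambda$. A riser meets each leaf at most once. Up to a set of length zero, it is a union of gaps.

**Lemma 6.** Any $x,y\in\tilde\Lambda\cap B(o,R)$ are joined by a staircase of total tread length $d(px,py)$. It can be chosen with boundedly many pieces and within bounded distance of $o$.

*Proof.* We first show that, for every $z$, the set $p(B(z,1/20))$ is covered by the images of boundedly many leaves, all within $R_0+1$ of $z$.

Suppose the ball misses $\tilde\Lambda$. Then the leaves nearest to its points are sides of one complementary region. They cut off disjoint half-planes, each of definite visual angle at $z$, so their number is bounded.

Suppose instead that a leaf $g$ meets the ball. Let $h(0)$, on a leaf $h$, be a nearest point of $\tilde\Lambda$ to a point of the ball. Then $d(h(0),g)\le1/5$, so $d(h(\pm1),g)<1$ by (2). If $p(h(0))$ were not on the line $p(g)$, one of the points $p(h(\pm1))$ would be at distance more than 1 from that line. So $p(g)$ alone suffices.

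Since $[px,py]\subset p([x,y])$, we can now cut $[px,py]$ into boundedly many intervals and lift each to a leaf at bounded distance from $o$. Join $x$, these lifts and $y$, in order, by risers.

If a leaf passes within $R_1$ of $o$, then any point on it whose image lies in $[px,py]$ is within $R+2R_1$ of $o$. This bounds the treads. Every leaf met by a riser meets the geodesic segment between the riser's endpoints, so the same observation bounds the risers. ∎

For $\gamma\in\Gamma$, the segment $[po,\gamma po]$ meets $A(\gamma)$. So some $x\in\tilde\Lambda$ at bounded distance from $o$ has $px\in A(\gamma)$. Lemma 6 gives a staircase from $x$ to $\gamma x$ with total tread length $i(F,\gamma)$. We call it a *staircase for $\gamma$*.

## 3. The upper bound in Theorem 1(i)

Let $\Lambda,\Lambda'$ be arbitrary laminations at Hausdorff distance $\zeta>0$ on $X$. Primes refer to $\Lambda'$. Since $i(F,\gamma)\le\ell_X(\gamma)$, we always have $D(F,F')\lesssim1$. So we may assume that $\zeta$ is small.

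**Lemma 7.** There is a constant $M\ge2$ with the following property. Suppose that $d(m,\tilde\Lambda\cup\tilde\Lambda')\ge r\ge M\zeta$, and let $P,P'$ be the complementary regions containing $m$. Let $z\in P\cap P'$ satisfy $d(z,m)\le R_0$ and $d(z,\tilde\Lambda)\ge2\zeta$. If $g$ is a leaf of $\tilde\Lambda$ nearest to $z$, then some side $g'$ of $P'$ satisfies $\rho_m(g,g')\lesssim\zeta^2/r$.

*Proof.* Let $g(0)$ be the point of $g$ nearest to $z$. Let $\eta(t)$ be obtained by moving $g(t)$ perpendicularly a distance $2\zeta$ towards $P$.

For two distinct sides of $P$, or of $P'$, we have $W(m)\ge2r$. By (2),
$$W(\eta(t))\ge2re^{-|t|-2R_0-1}>2\sinh3\zeta\qquad(|t|\le t_0),\tag{3}$$
where $e^{t_0}=cr/\zeta$ and $c$ is a small constant. Choose $M$ so that $t_0\ge1$.

By (3), every side $h\ne g$ of $P$ has $s_h(\eta(t))>\sinh3\zeta$. So $\eta(t)$ lies in $P$, at distance exactly $2\zeta$ from $\tilde\Lambda$. The segment from $z$ to $\eta(0)$ also stays at distance at least $2\zeta$ from $\tilde\Lambda$. These paths therefore miss $\tilde\Lambda'$ and lie in $P'$.

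Each $\eta(t)$ is within $3\zeta$ of a side of $P'$. By (3) this side is unique, so by connectedness it is the same side $g'$ for all $|t|\le t_0$.

Write $s_{g'}(g(t))=c_+e^t+c_-e^{-t}$. This is $O(\zeta)$ at $t=\pm t_0$, so $|c_+|+|c_-|\lesssim\zeta e^{-t_0}\lesssim\zeta^2/r$. Hence $n_{g'}=\pm n_g+O(\zeta^2/r)$ in the frame $(g(0),\dot g(0),n_g)$. ∎

**Lemma 8.** If leaves $g\subset\tilde\Lambda$ and $g'\subset\tilde\Lambda'$ pass within $r\le R_0+1$ of $z$, then $\rho_z(g,g')\lesssim r+\zeta$.

*Proof.* Suppose that every point of $B(z,2\sigma)$ is within $\theta\sigma$ of $\tilde\Lambda$, where $\sigma,\theta<1$. Each point of $B(z,\sigma)\setminus\tilde\Lambda$ lies on a gap, found by prolonging its radius to the spine. This gap is centred in $B(z,2\sigma)$ and has radii of length at most $\theta\sigma$.

The gaps of a pair of width $w$ in $\mathcal A(B(z,2))$ cover area $O(w\sigma)$ in $B(z,\sigma)$. By Lemma 5, $\sigma^2\lesssim\theta\sigma^2$. So $\theta$ is bounded below.

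Taking $\sigma$ to be a large multiple of $\zeta$, we find a point $m$ with $d(m,z)\lesssim\zeta$ and $d(m,\tilde\Lambda\cup\tilde\Lambda')\ge M\zeta$. Let $h$ be a leaf of $\tilde\Lambda$ nearest to $m$. Lemma 7 gives $h'\subset\tilde\Lambda'$ with $\rho_m(h,h')\lesssim\zeta$. Both $h$ and $h'$ pass within $O(r+\zeta)$ of $z$. The leaves $g,h$ are equal or disjoint, and so are $g',h'$. Apply (2) to these two pairs. ∎

**Lemma 9.** If $k$ is a radius for $\Lambda$ of length $r$, then $p'\circ k$ has length $O(\zeta\min\{r,\zeta\})$.

*Proof.* Let $k:[0,r]\to\mathbb H^2$ run from $m$ to the leaf $g$. Projection to $g$ is constant on $k$. So at almost every $z\in k$, the speed of $p'\circ k$ is $O(\rho_z(g,g'))$, where $g'$ is a leaf of $\tilde\Lambda'$ nearest to $z$.

By Lemma 8, this speed is $O(d(z,g)+\zeta)$. That settles the case $r\le(M+3)\zeta$. In all cases, it shows that the points within $3\zeta$ of $g$ contribute $O(\zeta^2)$.

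Now let $r>(M+3)\zeta$ and $\epsilon=\zeta^2/r$, and consider $z=k(\sigma)$ with $\sigma\le r-3\zeta$. Apply Lemma 7, with $r-\zeta$ in place of $r$, in both directions. It shows that $g'$ is $O(\epsilon)$-close to a side $h$ of $P$, and that $g$ is $O(\epsilon)$-close to a side of $P'$.

If $h=g$, the speed is $O(\epsilon)$. Such points contribute $O(\epsilon r)=O(\zeta^2)$.

If $h\ne g$, then, because $g'$ is nearest to $z$,
$$s_h(z)\le|s_{g'}(z)|+O(\epsilon)\le s_g(z)+O(\epsilon).$$
The function $f=(s_h-s_g)\circ k$ satisfies $f''=f$ and $f(0)\ge0$. By (2), $f(r)=W_{gh}(k(r))\ge2e^{-r}\sinh r$. Hence
$$f(\sigma)\ge f(r)\frac{\sinh\sigma}{\sinh r}\ge2e^{-R_0}\sigma,$$
and so $\sigma\lesssim\epsilon$. The speed at these points is $O(r)$, so they too contribute $O(\zeta^2)$. ∎

*Proof of the upper bound.* Let $\gamma\in\Sigma$. Take a staircase for $\gamma$ with respect to $\Lambda$, and apply $p'$ to it. The images of the treads have total length at most $i(F,\gamma)$. On the risers only the gaps contribute, and each adjacent pair occurs boundedly often. By Lemmas 9 and 5,
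$$i(F',\gamma)-i(F,\gamma)\lesssim\sum\zeta\min\{w,\zeta\}\lesssim\zeta^2L(\zeta).$$
Exchange the two laminations and apply Lemma 4. ∎

## 4. The lower bound and sharpness

**Lemma 10.** If $k$ is a geodesic segment of length $l\ge1$, then $p\circ k$ has length at most $l-c\,d(k(0),\tilde\Lambda)^2$, where $c>0$ depends only on $K$.

*Proof.* Let $f(t)=d(k(t),\tilde\Lambda)\le R_0$. In Fermi coordinates about a nearest leaf, the speed of $p\circ k$ is almost everywhere
$$\frac{\sqrt{1-\dot f^2}}{\cosh f}\le1-2c(f^2+\dot f^2).$$
Now use $f(0)^2\le2\int_0^1(f^2+\dot f^2)$. ∎

*Proof of the lower bound in Theorem 1(i).* By the upper bound and approximation, we may assume that $\Lambda$ and $\Lambda'$ are multicurves. By symmetry, we may assume that some $x\in\tilde\Lambda'$ has $d(x,\tilde\Lambda)=\zeta$. Put $\epsilon=c_1\zeta^3$, where $c_1$ is a small constant chosen below. We construct a loop of length $O(L(\epsilon))$ that follows $\Lambda'$ and passes close to $x$.

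Let $B=B(x,R_0+1)$. Form the graph whose vertices are the leaves of $\tilde\Lambda'$ nearest to some point of $B$, and whose edges are the pairs in $\mathcal A(B)$ for $\Lambda'$. It is finite, and it is connected because $B$ is. Delete the edges of width greater than $\epsilon$. By Lemma 5 and (2), what remains has $O(L(\epsilon))$ components, each of $\rho_x$-diameter $O(\epsilon)$.

Parametrize each of these leaves, in both directions, from its point nearest to $x$. Take the unit tangent vectors at the integer times $|j|\le R_0+2$ and project them to $X$. They fall into $N\lesssim L(\epsilon)$ sets $V_1,\dots,V_N$, each of diameter $O(\epsilon)$. Every oriented segment of $\Lambda'$ of length 1 has a tangent vector in some $V_j$. We may assume that $V_1$ contains a vector based at the image of $x$.

Draw an arrow $i\to j$ if some oriented segment of $\Lambda'$, of length in $[1,3]$, starts in $V_i$ and ends in $V_j$. Travelling around the closed leaf through $x$, several times if necessary, gives a closed walk through the index 1. A shortest such walk has $n\le N$ arrows.

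Join the corresponding $n$ segments by geodesic arcs of length $O(\epsilon)$. This gives a loop, representing some $\gamma\in\Gamma$. Let $l\in[n,3n]$ be the total length of the segments.

Lift the loop to a $\gamma$-invariant path, and let $z_i\in T'$ be the images of the initial points of its segments. Any three consecutive initial points are $O(\epsilon)$-close to three points lying in order on one leaf of $\tilde\Lambda'$, spaced by the lengths of the segments. So $d(z_i,z_{i+1})$ is within $O(\epsilon)$ of the length of the $i$-th segment, and consecutive geodesics $[z_i,z_{i+1}]$ overlap in length $O(\epsilon)$. Since $T'$ is a tree and the segments have length at least 1,
$$i(F',\gamma)\ge l-O(n\epsilon)>0.$$

The first segment starts within $O(\epsilon)$ of $x$. If $c_1$ is small, Lemma 10 gives
$$i(F,\gamma)\le l+O(n\epsilon)-c\zeta^2/4.$$
Finally, $n\epsilon\lesssim\epsilon L(\epsilon)\lesssim\epsilon^{2/3}=c_1^{2/3}\zeta^2$. For small $c_1$ we get $i(F',\gamma)-i(F,\gamma)\gtrsim\zeta^2$, while $\ell_{X_0}(\gamma)\lesssim N\lesssim L(\zeta)$. ∎

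*Proof of Theorem 1(iii).* Fix $X$ and simple closed geodesics $\alpha,\beta$ that cross once. In this proof, constants may depend on these choices. Represent the curves by $a,b\in\Gamma$, based at the crossing. Let $\beta_n$ be the simple closed geodesic representing $a^nb$, which is obtained from $\beta$ by $n$ Dehn twists.

Work in the upper half-plane, with $a(z)=e^{l}z$ and $l=\ell_X(\alpha)$. The fixed points of $a^nb$ solve $b(z)=e^{-nl}z$. They are
$$b^{-1}(0)+O(e^{-nl})\qquad\text{and}\qquad e^{nl}\big(b(\infty)+o(1)\big),$$
where $b^{-1}(0),b(\infty)\notin\{0,\infty\}$. Taking traces gives $\ell_X(\beta_n)=nl+O(1)$.

Let $k(t)=b^{-1}(0)+ie^t$, and let $\Lambda$ be the union of $\alpha$ and the projection of $k$. Put $\theta_n=e^{-nl/2}$. A full period of the axis of $a^nb$ is $O(\theta_n)$-close to the part of $k$ with $|t|\le nl/2+O(1)$. The projection of $k(t)$ spirals to $\alpha$ at rate $O(e^{-|t|})$. So $\zeta_n=d_X^H(\beta_n,\Lambda)\lesssim\theta_n$, and $\Lambda$ is a chain-recurrent lamination.

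The fixed points also show that the single crossing of $\beta_n$ with $\alpha$ has angle comparable to $\theta_n$. Let $y$ be the midpoint between two consecutive crossings on the axis of $a$. Two sides of the region of $\mathbb H^2\setminus\tilde\beta_n$ containing $y$ are at distance comparable to $\theta_n$ from $y$. No third side is that close, because three disjoint half-planes cannot each have visual angle near $\pi$. Hence $d(y,\tilde\beta_n)\asymp\theta_n\asymp\zeta_n$.

Put $F=\mathcal O_\Lambda(X)$ and $F_n=\mathcal O_{\beta_n}(X)$. Then $i(F,\alpha)=l$. Lemma 10, applied to a fixed multiple of $\alpha$, gives $l-i(F_n,\alpha)\gtrsim\zeta_n^2$.

Intersection numbers are piecewise linear in Dehn–Thurston coordinates, so $n\mapsto i(F,\beta_n)$ is affine for $n$ at least some $m$. Its slope is $l$, because $\beta_n/n\to\alpha$. Resolving a crossing gives $i(G,\beta_{j+1})\le i(G,\beta_j)+i(G,\alpha)$ for every $G\in\mathcal{MF}$. Therefore
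$$i(F,\beta_m)+(n-m)l=i(F,\beta_n)\le\ell_X(\beta_n)=i(F_n,\beta_n)\le i(F_n,\beta_m)+(n-m)\,i(F_n,\alpha).$$
For the fixed curve $\beta_m$ and large $n$, this yields
$$i(F_n,\beta_m)-i(F,\beta_m)\gtrsim n\zeta_n^2\asymp\zeta_n^2L(\zeta_n).\qquad∎$$

## 5. Varying the metric

In this section $\Lambda$ is a multicurve, and primes refer to a second metric $X'$. Thus $F=\mathcal O_\Lambda(X)$ and $F'=\mathcal O_\Lambda(X')$. We write $\Delta$ for the change in a quantity from $X$ to $X'$.

Call $X$ *generic* if its spine is trivalent. For $X'$ near a generic $X$, the spine has the same combinatorics and varies smoothly. A gap or riser is *regular* if it contains no vertex of the spine.

**Proposition 11.** Let $X\in K$ be generic and let $\gamma\in\Gamma\setminus\{1\}$. For all $X'$ in some neighbourhood of $X$:

(a) $i(F',\gamma)-i(F,\gamma)\le C\,d_{\mathcal T}(X,X')$;

(b) $|\ell_{X'}(\gamma)-\ell_X(\gamma)|\le C\,D(F,F')$.

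The neighbourhood may depend on all the data, but $C$ depends only on $K$ and $\gamma$.

### Proof of (a)

Use the disc model with $o=0$, and put $\tau=d_{\mathcal T}(X,X')$. Let $\psi$ be the boundary map of the lifted Teichmüller map from $X$ to $X'$, normalized to fix $1,i,-1$. Then $V=\psi-\mathrm{id}$ satisfies
$$|V(\xi)|\lesssim\tau,\qquad|V(\xi)-V(\eta)|\lesssim\tau|\xi-\eta|^{1/2}.\tag{4}$$
Indeed, extend the Beltrami coefficient $\mu$ by reflection. The normalized solutions for $z\mu/\|\mu\|_\infty$ are holomorphic in $z$. They are uniformly $\frac12$-Hölder on the circle for $|z|$ below a universal constant [A]. The Schwarz lemma now gives (4).

Parametrize each leaf from its point nearest to $0$. On a leaf $g$ running from $\xi$ to $\eta$, an ideal point $\omega$ projects to the parameter $\log(|\omega-\xi|/|\omega-\eta|)$.

Let $h$ be adjacent to $g$. Let $\xi^*,\eta^*$ be the images of $\xi,\eta$ under the reflection exchanging $g$ and $h$, and orient $h$ from $\xi^*$ to $\eta^*$. This reflection exchanges the ends of each gap between $g$ and $h$. It also exchanges the feet of their common perpendicular. Each foot lies midway between the projections of the endpoints of the other leaf. It follows that a gap starting at $g(t)$ ends at $h(t+\Phi)$, where
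$$\Phi=\log\frac{|\xi^*-\eta|}{|\xi-\eta^*|}.$$

Suppose that the pair lies in $\mathcal A(B(o,R))$ and has width $w$. Then $\|s_g+s_h\|_o\le2w$, so $|\xi-\xi^*|+|\eta-\eta^*|\lesssim w$. By Ptolemy's theorem,
$$|\xi^*-\eta|\,|\xi-\eta^*|\ge|\xi-\eta|\,|\xi^*-\eta^*|\gtrsim1.$$
Thus (4) gives
$$|\Delta\Phi|=\left|\log\Big|1+\frac{V(\xi^*)-V(\eta)}{\xi^*-\eta}\Big|-\log\Big|1+\frac{V(\xi)-V(\eta^*)}{\xi-\eta^*}\Big|\right|\lesssim\tau\sqrt w .$$

Take a staircase for $\gamma$ on $X$, from $x$ to $\gamma x$. We build a staircase on $X'$ through the same sequence of leaves.

- Start each regular gap at the same parameter as before. Its final parameter changes by $O(\tau\sqrt w)$.
- Let each of the boundedly many other gaps follow its vertex. A vertex is the incentre of three geodesics that bound disjoint half-planes and lie within $R_0$ of it. The triples that occur lie in a compact set on which the incentre is smooth. So both end parameters change by $O(\tau)$.
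- Keep the parameter of $x$ fixed. By (4), that of $\gamma x$ changes by $O(\tau)$.

Join these pieces along the leaves. By Lemma 5, the total tread length increases by $O(\tau(1+\sum\sqrt w))=O(\tau)$. The new total is at least $i(F',\gamma)$. ∎

### Proof of (b)

Put $\delta=D(F,F')$. We recover distances in the tree from translation lengths, then the geometry of the spine, and finally the holonomy.

Note first that $d(p'x',p'y')$ is continuous in $X'$ when $x',y'$ move continuously on leaves. Indeed, by Lemma 6 it is the minimum of the total tread length over a fixed finite list of sequences of spine edges, and over the choices of a gap on each closed edge.

**Step 1: markers.** Consider a half-leaf starting at $x$. A *marker* for it is an element $a\in\Gamma$ such that $d(x,ax)$ is bounded and $A(a)$ lies in the component of $T\setminus\{px\}$ that the half-leaf enters.

Markers exist. Every nonzero measured foliation admits elements $a,b$ with $A(a)\cap A(b)=\emptyset$: choose hyperbolic axes separated by a set of leaves of positive measure in the associated measured lamination. By (1), this is an open condition on the projective class of the foliation. So one finite subset of $\Gamma$ contains such a pair for every foliation.

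Let $y$ be any point of the half-leaf. Conjugate the pair by an element that moves $o$ to within $R_0$ of $y$. Both conjugates move $y$ by at most a constant $C_0$, so both subtrees pass within $C_0/2$ of $py$. If $d(x,y)=C_0$, both meet the required component. At most one contains $px$, and the other gives a marker.

A marker remains a marker for nearby $X'$ and nearby starting points. This is because the condition on $A(a)$ says that $d(p(\cdot),A(a))$ is smaller somewhere on the half-leaf than at its start, which is an open condition by (1). If $a,b$ are markers at $x,y$, then (1) also gives
$$|\Delta d(A(a),A(b))|\lesssim\delta\,(1+d(x,y)).\tag{5}$$

**Step 2: moving risers.** Let $k$ be a regular riser of bounded diameter, starting at $x$, and let $z=p(k)$. Since $k$ is regular, all the leaves that it meets determine the same two directions at $z$. Choose markers for the two half-leaves at $x$, with subtrees $A^-$ and $A^+$.

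Near $x$, the function $d(p(\cdot),A^-)$ is an arclength parameter on the leaf, and the same holds on $X'$. Define $k'$ on $X'$ to be the nearby regular riser that crosses the same edges and has $\Delta d(z,A^-)=0$. By (5), $|\Delta d(z,A^+)|\lesssim\delta$.

Suppose that two such risers meet an oriented leaf at parameters $t_1\le t_2$, a bounded distance apart. Let $A_1$ be the marker subtree behind the first riser, and $A_2$ the one ahead of the second. The identity
$$t_2-t_1=d(A_1,A_2)-d(A_1,z_1)-d(z_2,A_2)$$
persists on $X'$, even if $t_1=t_2$. Hence
$$|\Delta(t_2-t_1)|\lesssim\delta.\tag{6}$$

Suppose next that $k$ crosses an edge with endpoint $v$, and put $t=d(z,pv)$. Let $A$ be whichever of $A^\pm$ lies on the other side of $z$ from $pv$. For each of the two other edges at $v$, take a half-leaf that starts at a projection of $v$ and runs alongside that edge. Let $B_1,B_2$ be marker subtrees for these half-leaves.

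The three edges at $v$ determine distinct directions at $pv$. So, on both $X$ and $X'$,
$$t=\tfrac12\big(d(A,B_1)+d(A,B_2)-d(B_1,B_2)\big)-d(A,z).$$
By (5),
$$|\Delta t|\lesssim\delta(1+t).\tag{7}$$

Let $l_e$ be the length of the image in $T$ of an edge $e$, and let $\kappa_e=\exp(-l_e)$. Applying (7) to one gap across $e$, at both ends of $e$, gives $|\Delta l_e|\lesssim\delta(1+l_e)$. Therefore
$$|\Delta\kappa_e|\lesssim\delta.\tag{8}$$

**Step 3: the geometry of the spine.** Parametrize an oriented edge between leaves $g,h$ by the arclength $t$ of its projection to $g$. Let $r(t)$ be the distance to $g$, and put $u=\tanh r$. Substituting the point $\cosh r\,g(t)+\sinh r\,n_g$ into $s_g=s_h$ gives
$$u(t)=\frac{W_{gh}(g(t))}{1+\cosh d(g,h)}.$$
So $\ddot u=u$ and $|\dot u|\le u$. The angle $\phi$ between the oriented edge and either radius satisfies $\cot\phi=-\dot u\cosh r$. Hence $|\cot\phi|\le\sinh R_0$, and $\sin\phi\asymp1$.

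Arclength on the edge is $\cosh r\,dt/\sin\phi$, so the edge has hyperbolic length $O(l_e)$. Cycles in the spine on $X$ are essential. Thus $\sum l_e\gtrsim1$ around each cycle.

Work now with the finite spine on $X$. Let $u_v$ be the value of $u$ at a vertex $v$. For an oriented edge $e$, let $q_e$ be the initial value of $\dot u$. If $e$ runs from $v$ to $\bar v$ and has reverse $\bar e$, then $\ddot u=u$ gives
$$u_v+q_e=\kappa_e(u_{\bar v}-q_{\bar e}).\tag{9}$$
The three edges leaving $v$ have $\phi_1+\phi_2+\phi_3=\pi$. So $\sum_{i<j}\cot\phi_i\cot\phi_j=1$, that is,
$$u_v^2+q_1q_2+q_2q_3+q_3q_1=1.\tag{10}$$
Since $|q_i|\le u_v$, it follows that $u_v\ge1/2$.

The linearization of (9) and (10) in the variables $(u,q)$ is
$$U_v+Q_e=\kappa_e(U_{\bar v}-Q_{\bar e}),\qquad\sum_{e\text{ leaving }v}b_eQ_e=2u_vU_v.\tag{11}$$
Here
$$b_1=-(q_2+q_3)=\frac{\sin\phi_1}{\cosh r\,\sin\phi_2\sin\phi_3}\asymp1,$$
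and similarly for $b_2$ and $b_3$.

*Claim.* Suppose that $u_v,b_e>0$, that $0\le\kappa_e\le1$, and that the edges with $\kappa_e=1$ form a forest. Then (11) has only the zero solution.

Take a nonzero solution. Change its sign if necessary, so that $U_*=\max U_v$ is positive unless $U\equiv0$. The equations for $e$ and $\bar e$ give
$$(1-\kappa_e^2)Q_e=2\kappa_eU_{\bar v}-(1+\kappa_e^2)U_v .$$
So if $U_v=U_*$ and $\kappa_e<1$, then $Q_e\le0$. If $\kappa_e=1$, then $U_{\bar v}=U_v$ and $Q_{\bar e}=-Q_e$.

By the vertex equations, some edge $e$ leaving a vertex with $U_v=U_*$ has $Q_e>0$. This holds also when $U\equiv0$, since then $Q\not\equiv0$. Hence $\kappa_e=1$, $U_{\bar v}=U_*$ and $Q_{\bar e}<0$. The vertex equation at $\bar v$ now gives an edge other than $\bar e$ that leaves $\bar v$ and has $Q>0$. Repeating this produces an infinite non-backtracking path in a finite forest. This contradiction proves the claim.

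There are finitely many possible graphs. For each, our coefficients lie in a compact set of the form
$$\tfrac12\le u_v\le1,\qquad c\le b_e\le C,\qquad0\le\kappa_e\le1,\qquad\prod_{e\in Z}\kappa_e\le1-c\ \text{ for every cycle }Z.$$
The claim applies throughout this set, so the linearization is uniformly bounded below.

The polynomial equations (9) and (10) hold on both $X$ and $X'$. With (8), this gives $|\Delta(u,q)|\lesssim\delta+|\Delta(u,q)|^2$. For $X'$ near $X$ we conclude that
$$|\Delta u_v|+|\Delta q_e|\lesssim\delta.\tag{12}$$

**Step 4: the holonomy.** Take a staircase for $\gamma$ and extend it periodically. If it has no gaps, then $\gamma$ preserves a leaf. In that case $\ell_X(\gamma)=i(F,\gamma)$, likewise on $X'$, and (b) is immediate.

Otherwise, cut the non-regular gaps out of the risers, slide each slightly into the interior of its edge, and reconnect along the leaves. Each period now has boundedly many treads and boundedly many risers, all regular. Move the risers to $X'$ as in Step 2, periodically.

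Carry an orthonormal frame along one period. This expresses a conjugate of the holonomy of $\gamma$ as a product of matrices, one for each tread and one for each gap, with fixed rotations in between. The matrix of a tread is translation by its signed length. By (6), it changes by $O(\delta)$.

The matrix of a gap advances by $r$, turns by $\pm(\pi-2\phi)$, and advances by $r$ again. It is a smooth function of $(u,\dot u)$ on the compact set $|\dot u|\le u\le\tanh R_0$. Suppose that the gap crosses $e$ at distances $t$ and $\bar t$ in $T$ from its two ends. Then
$$u-\dot u=(u_v-q_e)\exp(-t),\qquad u+\dot u=(u_{\bar v}-q_{\bar e})\exp(-\bar t).$$
By (7) and (12), the matrix changes by
$$O\big(\delta(1+t)\exp(-t)+\delta(1+\bar t)\exp(-\bar t)\big)=O(\delta\sqrt u)=O(\delta\sqrt w).$$
Here we used $u\ge\frac12\exp(-\min\{t,\bar t\})$, which follows from $u_v,u_{\bar v}\ge\frac12$ and $|\dot u|\le u$.

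All partial products are bounded, because one period of the staircase lies in a bounded ball. By telescoping and Lemma 5, the whole product changes by $O(\delta(1+\sum\sqrt w))=O(\delta)$. Hence so does its trace, and so does the length of $\gamma$. ∎

## 6. Completion of the proofs

We use a standard fact: a continuous function on an interval, whose upper right Dini derivative is at most $C$ outside a countable set, increases at rate at most $C$.

*Proof of Theorem 1(ii).* By the upper bound in (i), applied at $X$ and at $X'$, both inequalities pass to Hausdorff limits. So we may assume that $\Lambda$ is a multicurve. By [CF1, Theorem D], $\mathcal O_\Lambda$ is then a homeomorphism onto an open set. If $X$ is not generic, then $\mathcal O_\Lambda(X)$ has a singularity with at least four prongs, so its measured lamination is not maximal. In any chart, such foliations lie in countably many hyperplanes.

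*Lower bound.* Let $K_1$ be the closed 1-neighbourhood of $K$. Finitely many length functions give a smooth embedding of $\mathcal T$. So Proposition 11(b) yields
$$d_{\mathcal T}(Y,Y')\lesssim D(\mathcal O_\Lambda(Y),\mathcal O_\Lambda(Y'))\tag{13}$$
for generic $Y\in K_1$ and all $Y'$ sufficiently near $Y$.

Let $X\in K$ and $F=\mathcal O_\Lambda(X)$. We have $i(F,\gamma)\le\ell_X(\gamma)$, with equality for the components of $\Lambda$. So $D(F,0)\asymp1$, and $F$ lies in a compact subset of $\mathcal{MF}\setminus\{0\}$ that is independent of $\Lambda$. Cover this set by the interiors of finitely many compact convex subsets of charts. For some uniform $c>0$, any $G$ with $D(F,G)\le c$ is joined to $F$ by a straight segment $(F_s)_{0\le s\le1}$ in one of them.

Assume first that $F$ lies in none of the exceptional hyperplanes. Put $Y_s=\mathcal O_\Lambda^{-1}(F_s)$ on the maximal initial interval where this is defined. All but countably many $Y_s$ are generic. By (13) and Lemma 4,
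$$d_{\mathcal T}(X,Y_s)\le Cs\,D(F,G)$$
as long as the path stays in $K_1$.

If $c$ is small enough, the path therefore stays in the closed ball of radius $1/2$ about $X$. The image of this ball is a compact subset of the open set $\mathcal O_\Lambda(\mathcal T)$. So the path is defined up to $s=1$.

Taking $G=\mathcal O_\Lambda(X')$ proves the lower bound when $D(F,G)\le c$. When $D(F,G)>c$ it is trivial. The assumption on $F$ holds for a dense set of $X$. We remove it by enlarging $K$ and using continuity.

*Upper bound.* We now know that $\mathcal O_\Lambda^{-1}$ is locally Lipschitz. So, in Fenchel–Nielsen coordinates, the non-generic set has $\sigma$-finite Hausdorff measure in codimension one. Hence almost every line in any given direction meets it in a countable set.

Enlarge $K$ to a compact convex set in these coordinates, containing the original set in its interior. By Proposition 11(a), each function $X\mapsto i(\mathcal O_\Lambda(X),\gamma)$ with $\gamma\in\Sigma$ is Lipschitz on such lines in $K$, with a uniform constant. By continuity, the same holds on all segments in the interior of $K$. Lemma 4 finishes the proof. ∎

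*Proof of Theorem 2.* Consider the three foliations
$$F=\mathcal O_{|\lambda|}(X),\qquad G_n=\mathcal O_{|\lambda_n|}(X),\qquad H_n=\mathcal O_{|\lambda_n|}(X_n).$$
By Theorem 1(ii), condition (a) is equivalent to $D(G_n,H_n)\to0$. By Theorem 1(i), condition (c) is equivalent to $D(F,G_n)\to0$.

The map sending a marked quadratic differential to its vertical and horizontal foliations is a homeomorphism onto an open subset of $\mathcal{MF}\times\mathcal{MF}$ [GM]. So (b) is equivalent to $D(F,H_n)\to0$. The theorem follows from the triangle inequality. ∎

*Proof of Corollary 3.* For part 1, note that if $\lambda_n\to\lambda$, then every Hausdorff accumulation point of $|\lambda_n|$ contains $|\lambda|$. If $|\lambda|$ is maximal, (c) is therefore automatic, and both maps are continuous at the given points.

If $|\lambda|$ is not maximal, choose $\lambda_n\to\lambda$ with maximal supports. Hausdorff limits of maximal laminations are maximal, so (c) fails. For $X_n=X$, condition (a) holds, and hence (b) fails. On the other hand, for large $n$ there is a differential with vertical foliation $\mathcal O_{|\lambda|}(X)$ and horizontal foliation $\lambda_n$. Write it as $\mathcal O(X_n,\lambda_n)$. Now (b) holds, and hence (a) fails.

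Part 2 follows from Theorem 1(ii) and invariance of domain. For part 3, apply Theorem 1(i) and (ii) to the two sides of
$$D(\mathcal O_{\Lambda'}(X),\mathcal O_\Lambda(X))=D(\mathcal O_{\Lambda'}(X),\mathcal O_{\Lambda'}(X')).\qquad∎$$
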